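\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Sharp Nourdin-Peccati bounds on Wiener and Wiener-Poisson space for general distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eden and V\'{\i}quez bounded the Wasserstein distance between a Wiener-Poisson functional and a target law by a Stein discrepancy plus a jump term, for a restricted class of targets supported on the whole line. We give an exact variational formula for the best bound in terms of these two quantities. It holds for every target with finite variance and a positive continuous density on an interval. We deduce a necessary and sufficient condition for the linear bound, and find its best constants. For a class containing the log-concave laws and the Pearson laws with finite variance, we compute the best bound explicitly, up to a constant factor. For a Gamma target with shape $\kappa$, the linear bound is false and the optimal power of the jump term is $(\kappa+1)/(\kappa+2)$. A weighted jump term restores the linear bound throughout this class.
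\end{abstract}

\section{Introduction}

Nourdin and Peccati \cite{NP} combined Stein's method with Malliavin calculus to bound the distance between a Wiener functional and a Normal or Gamma random variable. For a Normal target, their estimate (the NP bound) was carried over to Poisson space in \cite{PSTU} and to Wiener-Poisson space in \cite{Viquez}. Kusuoka and Tudor \cite{KT} treated general targets in Wiener space.

\bigskip

Eden and V\'{\i}quez \cite{EV} considered general targets in both spaces. Let $Z$ be a centered target with Stein kernel $g_*$, extended by $0$ outside the support. For a centered functional $X$, put $g_X=\E[\langle DX,-DL^{-1}X\rangle_\HH\,|\,X]$ and
\[
\alpha(X)=\E|g_*(X)-g_X|,\qquad \beta(X)=\E\big[\langle |x|(DX)^2,|DL^{-1}X|\rangle_\HH\big],
\]
where $x$ is the jump size. Their main result, for the Wasserstein distance $d_W$ and the Fortet-Mourier distance $d_{FM}$, is
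\begin{equation}
d_{\mathcal H}(X,Z)\le k\big(\alpha(X)+\beta(X)\big).\label{EV}
\end{equation}
In Wiener space, where $\beta=0$, they impose conditions on $g_*$ near the endpoints of the support. When there are jumps they require in addition that the support be $\R$, that $\inf g_*>0$, and that $g_*''<2$. This excludes, among others, the Gamma, Beta, Pareto and Lognormal laws. They show that the solution of the Stein equation can have an unbounded second derivative at a finite endpoint. This blocks the proof of (\ref{EV}), but it does not tell us whether (\ref{EV}) is false, or what should replace it.

\bigskip

Later work on Poisson space has used smoother test functions. For Gamma targets, Peccati and Th\"ale \cite{PT} used three bounded derivatives, and D\"obler and Peccati \cite{DP1,DP2} used two. A Wasserstein bound then follows by smoothing, at the cost of a square root of the whole right-hand side; see \cite[Section 1]{DP1} and the recent paper of Milesis and Zheng \cite{MZ}. Sharp estimates for the Stein equation itself are given in \cite{Dob,ES,RS}. Such estimates measure what one proof can achieve, and do not by themselves give lower bounds on a distance.

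\bigskip

We study the best possible NP bound in Wiener-Poisson space,
\[
\omega_{\mathcal H}(a,b)=\sup\{d_{\mathcal H}(X,Z):\ \alpha(X)\le a,\ \beta(X)\le b\},\qquad a,b>0.
\]
Write $\T f(y)=g_*(y)f'(y)-yf(y)$, and let $\|\cdot\|_L$ be the Lipschitz seminorm. Our first main result (Theorem \ref{exact}) needs no differentiability or boundary condition on the target:
\[
\omega_{\mathcal H}(a,b)=\sup_{h\in\mathcal H}\ \inf_f\Big\{\sup_{\R}\big(h-\E h(Z)-\T f\big)+a\|f'\|_\infty+\frac b2\|f'\|_L\Big\}.
\]
Thus Stein's method loses nothing once the Stein equation is relaxed to an inequality. The same argument (Theorem \ref{linear}) shows that (\ref{EV}) holds for $d_W$ if and only if $\inf_\R g_*>0$ and the explicit function $w$ in (\ref{defw}) is bounded and Lipschitz, and it gives the best constants. In particular, (\ref{EV}) fails for $d_W$ whenever the support has a finite endpoint. The convergence criterion that follows from (\ref{EV}) nevertheless holds for all our targets (Proposition \ref{conv}). In Wiener space, (\ref{EV}) holds for $d_W$ if and only if $w$ is bounded (Theorem \ref{wiener}).

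\bigskip

Our second main result (Theorem \ref{sharp}) evaluates $\omega_{\mathcal H}$. It covers the Pearson laws with finite variance, the log-concave laws, the Lognormal laws, and all targets allowed by \cite{EV} in Wiener-Poisson space. For these,
\begin{equation}
d_W(X,Z)\le k\big(\alpha(X)+\Psi(\beta(X))\big),\qquad
\Psi(b)=\inf_{0<\eps\le1}\Big\{\frac b\eps+\E\frac{(\eps-g_*(Z))_+}{1+|Z|}\Big\},\label{main}
\end{equation}
and this is optimal for each target: $\omega_{\mathcal H}(a,b)\asymp a+\Psi(b)$ for $a,b\le1$, in both distances. When $\inf_\R g_*>0$, (\ref{main}) reduces to (\ref{EV}). For a Gamma law with shape $\kappa$, $\Psi(b)\asymp b^{(\kappa+1)/(\kappa+2)}$. Always $\Psi(b)=o(\sqrt b)$, so the square root that comes from smoothing is never optimal. Theorem \ref{weighted} gives a linear bound for the same targets, with a jump term weighted by $g_*(X)$.

\bigskip

The explicit form (\ref{main}) needs a regularity assumption, which cannot simply be dropped (Remark \ref{scope}). Our lower bounds are taken over all functionals, and better rates may hold on special classes such as a fixed chaos. They refer to $\alpha$ as defined in \cite{EV}, with a conditional expectation. For Gamma targets we also prove the bound and the optimality of its exponent for the unconditioned discrepancy used in \cite{DP1} (Theorem \ref{gamma}).

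\bigskip

Section \ref{sec2} collects the tools from Malliavin calculus and constructs the extremal functionals. Section \ref{sec3} treats the Stein equation and its relaxation. The results in Wiener space are in Section \ref{sec4}, and those in Wiener-Poisson space are in Section \ref{sec5}.

\section{Malliavin calculus and tools}\label{sec2}

\subsection{Wiener and Wiener-Poisson space}

We use the setting of \cite[Section 2]{EV} and \cite{SUV}. The probability space is generated by a centered square-integrable L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. We put $\HH=L^2(\R^+\times\R,\mu)$, where
\[
d\mu(z)=\sigma^2dt\,\delta_0(dx)+x^2dt\,\nu(dx),\qquad z=(t,x).
\]
By Wiener space we mean the case $\nu=0$, $\sigma>0$. By Wiener-Poisson space we mean any case with $\nu\ne0$, so Poisson space is included. Let $\X$ be the set of centered elements of $\operatorname{Dom}D^W\cap\operatorname{Dom}D^J$, that is, those differentiable in both the Brownian and the jump directions.

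For $x\neq0$, $xD_zF$ is the change in $F$ when the jump $z$ is added. Let
\[
\mathscr F=\{f\in\mathcal C^1(\R):\|f'\|_\infty+\|f'\|_L<\infty\}.
\]
For $X\in\X$, $F\in\operatorname{Dom}D$ and $f\in\mathscr F$, integration by parts and the chain rule read
\begin{equation}
\E[XF]=\E\langle DF,-DL^{-1}X\rangle_\HH,\qquad D_zf(X)=D_zX\int_0^1f'(X+\theta xD_zX)\,d\theta.\label{ibp}
\end{equation}

\subsection{The function $g_*$ and the measure $S_X$}

The following is assumed throughout.

\begin{description}
\item[Assumption A] $Z$ is centered and has finite variance. Its density $\rho_*$ is positive and continuous on an interval $(l,u)$, $-\infty\le l<0<u\le\infty$, and vanishes elsewhere.
\end{description}

For a centered law $\pi$ with finite variance, put $\varphi_\pi(y)=\int_{(y,\infty)}t\,d\pi(t)\ge0$. By Fubini's theorem, $\int yf\,d\pi=\int f'\varphi_\pi\,dy$ for Lipschitz $f$. A random variable in a subscript stands for its law. Let $\varphi=\varphi_Z$, and define $g_*=\varphi/\rho_*$ on $(l,u)$ and $g_*=0$ elsewhere. Then
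\begin{equation}
(\log\varphi)'=-y/g_*\ \text{ on }(l,u),\qquad \varphi(l^+)=\varphi(u^-)=0.\label{logphi}
\end{equation}
In particular, $1/g_*$ is unbounded near any finite endpoint.

If $\int g_*d\pi<\infty$, define the finite signed measure
\[
S_\pi=g_*\,\pi-\varphi_\pi\,dy,\qquad\text{so that}\qquad \int f'\,dS_\pi=\int\T f\,d\pi .
\]
The map $\pi\mapsto S_\pi$ is affine, and $S_Z=0$. We write $\|\cdot\|$ for the total variation norm of a measure.

\begin{lemma}\label{defect}
Let $X\in\X$ with $\alpha(X)<\infty$. For every bounded Borel function $v$,
\begin{equation}
\int v\,dS_X=\E[v(X)(g_*(X)-g_X)]+\E\int D_zL^{-1}X\,D_zX\int_0^1\big(v(X+\theta xD_zX)-v(X)\big)d\theta\,d\mu(z).\label{SX}
\end{equation}
If $v$ is also Lipschitz, then
\begin{equation}
\Big|\int v\,dS_X\Big|\le\|v\|_\infty\,\alpha(X)+\tfrac12\|v\|_L\,\beta(X).\label{basic}
\end{equation}
\end{lemma}
\begin{proof}
For bounded Lipschitz $v$, apply (\ref{ibp}) with $f'=v$ and $F=f(X)$. This gives (\ref{SX}), and (\ref{basic}) follows. Both sides of (\ref{SX}) are integrals of $v$ against finite signed measures, so the identity extends to bounded Borel $v$.
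\end{proof}

\subsection{Functionals with prescribed $\alpha$ and $\beta$}

The next result is a converse to (\ref{basic}). Let $\mathscr P$ be the set of centered, finitely supported laws. Let $\mathscr R$ be the space of compactly supported functions of bounded variation. For $r\in\mathscr R$, the measure $r'$ is the distributional derivative.

\begin{proposition}\label{realize}
In Wiener-Poisson space, for all $\pi\in\mathscr P$, $r\in\mathscr R$ and $\eps>0$, there is $X\in\X$ with
\[
d_W(X,\pi)\le\eps,\qquad\alpha(X)\le\|S_\pi+r'\|+\eps,\qquad\beta(X)\le2\|r\|_{1}+\eps .
\]
\end{proposition}
\begin{proof}
Call a \emph{path} a finite list of values and weights $(t_j,p_j)_{1\le j\le m}$, with $p_j\ge0$, $p_m>0$ and $\sum p_j\delta_{t_j}=\pi$. Values may repeat. The \emph{flux} of step $j$ is $J_j=-\sum_{i\le j}p_it_i$. Put
\[
\gamma=\sum_{j<m}J_j(t_{j+1}-t_j)\,\delta_{t_j},\qquad B=\sum_{j<m}|J_j|(t_{j+1}-t_j)^2 .
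\]

\textbf{Step 1: from paths to functionals.} We construct $X_\lambda\in\X$ such that, as $\lambda\to\infty$,
\begin{equation}
d_W(X_\lambda,\pi)\to0,\qquad\alpha(X_\lambda)\to\|g_*\pi-\gamma\|,\qquad\beta(X_\lambda)\to B.\label{pathlimit}
\end{equation}
Let $N$ count the jumps in a set of $dt\,d\nu$-measure $\lambda$, and write $\nabla\psi(n)=\psi(n+1)-\psi(n)$. Let $X=\psi(N)$ be bounded and centered. The Charlier polynomials in $N$ span $L^2(\sigma(N))$ and are eigenfunctions of $L$. Hence $-L^{-1}X=\chi(N)$ for some $\chi$, and
\[
\langle DX,-DL^{-1}X\rangle_\HH=\lambda\nabla\psi(N)\nabla\chi(N),\qquad \beta(X)=\lambda\E[\nabla\psi(N)^2|\nabla\chi(N)|].
\]
Taking $F=\one_{\{N>n\}}$ in (\ref{ibp}) gives $\lambda\PP(N=n)\nabla\chi(n)=J(n)$, where $J(n)=-\E[X;N\le n]$. Therefore
\begin{equation}
\alpha(X)=\Big\|g_*\operatorname{Law}(X)-\sum_nJ(n)\nabla\psi(n)\,\delta_{\psi(n)}\Big\|,\qquad\beta(X)=\sum_n|J(n)|\,\nabla\psi(n)^2.\label{onecount}
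\end{equation}
The atoms of $N$ are $O(\lambda^{-1/2})$. For large $\lambda$ we can thus split $\{0,1,\dots\}$ into consecutive nonempty blocks $E_0,\dots,E_m$ with
\[
\PP(N\in E_0)=\lambda^{-1/4}+O(\lambda^{-1/2}),\qquad \PP(N\in E_j)=(1-\lambda^{-1/4})p_j+O(\lambda^{-1/2})\quad(j\ge1).
\]
Set $X_\lambda=t_j$ on $\{N\in E_j\}$, choosing $t_0$ so that $X_\lambda$ is centered. Then $t_0=O(\lambda^{-1/4})$. Only the last points of $E_0,\dots,E_{m-1}$ contribute to the sums in (\ref{onecount}), and at these points $J(n)$ tends to $0,J_1,\dots,J_{m-1}$. Since $g_*$ is bounded near $0$, (\ref{pathlimit}) follows.

\textbf{Step 2: a grid.} Mix $\pi$ with a small multiple of a wide symmetric two-point law. This changes $\pi$ and $S_\pi$ arbitrarily little, so we may assume that $r$ is supported strictly between the extreme atoms of $\pi$. Choose a grid $y_0<\dots<y_n$ of mesh at most $\eta$ which contains all atoms and begins and ends at the extreme ones.

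Let $d_i=y_i-y_{i-1}$. On $(y_{i-1},y_i)$, the function $\varphi_\pi$ is a constant $\varphi_i>0$. Put $q_i=d_i\varphi_i/2$, and let $r_i$ be the mean of $r$ on this interval. Set $q_i=r_i=0$ for $i=0$ and $i=n+1$. Note that $2\sum q_i=m_2:=\int y^2d\pi$. Integrating the piecewise linear partition of unity of the grid against $S_\pi+r'$ gives
\begin{equation}
\sum_{i=0}^n\big|g_*(y_i)\pi\{y_i\}-q_i-q_{i+1}-r_i+r_{i+1}\big|\le\|S_\pi+r'\|.\label{grid}
\end{equation}

\textbf{Step 3: the path.} Sweep up through $y_0,\dots,y_n$ and then down through $y_n,\dots,y_0$. Do this $K$ times, and give each occurrence of $y_i$ the weight $\pi\{y_i\}/(2K)$. A step between $y_{i-1}$ and $y_i$ has flux $\varphi_i/(2K)$ in an upward sweep and $-\varphi_i/(2K)$ in a downward sweep. So far, $\gamma\{y_i\}=q_i+q_{i+1}$ and $B=\sum\varphi_id_i^2\le\eta m_2$.

Now replace one crossing of the $i$th interval by three crossings, inserting two entries of weight $0$. All three have the flux of the original crossing, and no other flux changes. This adds $2d_iq_i/K$ to $B$. It adds $(q_i/K)(\delta_{y_i}-\delta_{y_{i-1}})$ to $\gamma$ in a downward sweep, and the opposite measure in an upward sweep.

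For each $i$ make $\lfloor K|r_i|/q_i\rfloor$ such insertions, in a downward sweep if $r_i>0$ and in an upward sweep otherwise. The total change in $\gamma$ is $\sum r_i(\delta_{y_i}-\delta_{y_{i-1}})$, up to an error of norm at most $m_2/K$. By (\ref{grid}),
\[
\|g_*\pi-\gamma\|\le\|S_\pi+r'\|+m_2/K,\qquad B\le\eta m_2+2\sum d_i|r_i|\le\eta m_2+2\|r\|_1 .
\]
Take $\eta$ small and $K$ large, and apply Step 1.
\end{proof}

\section{The Stein equation and the Stein inequality}\label{sec3}

Recall that $d_{\mathcal H}(X,Z)=\sup_{h\in\mathcal H}|\E h(X)-m_h|$, where $m_h=\E h(Z)$. The classes are $\mathcal H_W=\{\|h\|_L\le1\}$ and $\mathcal H_{FM}=\{\|h\|_L+\|h\|_\infty\le1\}$. By mollification, $d_W$ is also given by $\mathcal H_1=\mathcal H_W\cap\mathcal C^1$.

\subsection{Bounds for $f'$ and $f''$}

Let $\Phi$ be the distribution function of $Z$. On $(l,u)$ put
\[
U(y)=\int_l^y\Phi=\varphi+y\Phi,\qquad V(y)=\int_y^u(1-\Phi)=\varphi-y(1-\Phi).
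\]
Then $\Phi V+(1-\Phi)U=\varphi$. Define
\begin{equation}
s=\frac{\Phi V}{\varphi}\in(0,1),\qquad w=\frac{2UV}{g_*\varphi},\qquad w_2=\frac1{2g_*}+\frac12\max\Big\{\frac1{g_*},\Big|w'+\frac{1-2s}{g_*}\Big|\Big\},\label{defw}
\end{equation}
the last one where $w$ is differentiable.

For $h\in\mathcal H_1$, the Stein equation $\T f=h-m_h$ is solved on $(l,u)$ by $f_h=\varphi^{-1}\int_l^y(h-m_h)\rho_*$. The representations in \cite[Section 3.1]{EV} can be written as
\begin{equation}
f_h=-(1-s)M_--sM_+,\qquad f_h'=\frac w2(M_--M_+),\label{repr}
\end{equation}
where $M_-=U^{-1}\int_l^y\Phi h'$ and $M_+=V^{-1}\int_y^u(1-\Phi)h'$ are averages of $h'$. Pointwise bounds of the following kind are known \cite{Dob,ES,RS}. We include the proof in the form we need.

\begin{lemma}\label{envelope}
On $(l,u)$ we have $|f_h|\le1$ and $\sup_{h\in\mathcal H_1}f_h'=w$. Wherever $w$ is differentiable, $\sup_{h\in\mathcal H_1}f_h''=2w_2$.
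\end{lemma}
\begin{proof}
We have $M_-'=\Phi(h'-M_-)/U$ and $M_+'=(1-\Phi)(M_+-h')/V$. Hence
\[
f_h''=\frac{h'}{g_*}+\Big(\frac{w'}2-\frac s{g_*}\Big)M_--\Big(\frac{w'}2+\frac{1-s}{g_*}\Big)M_+ .
\]
At a fixed point, $(h',M_-,M_+)$ lies in $[-1,1]^3$ and can be brought arbitrarily close to any vertex. Now use (\ref{repr}) and $|c|+|d|=\max\{|c+d|,|c-d|\}$.
\end{proof}

Outside $(l,u)$ put $f_h=-(h-m_h)/y$. There $|h(y)-m_h|\le\E|y-Z|=|y|$, so $|f_h|\le1$ and $|f_h'|\le2/|y|$. By L'H\^opital's rule, $f_h$ is continuous at finite endpoints; at these points we set $f_h'=0$. The Stein equation then holds on all of $\R$. If $w$ is bounded, $f_h$ is Lipschitz, and so
\begin{equation}
\E h(X)-m_h=\int f_h'\,dS_X\qquad\text{whenever }\alpha(X)<\infty.\label{transfer}
\end{equation}

\subsection{A class of regular targets}

We use the letter C, since B and B$'$ denote the assumptions of \cite{EV}.

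\begin{description}
\item[Assumption C] $g_*$ is locally Lipschitz on $(l,u)$, and for some $C_0>0$,
\[
|g_*'(y)|\le C_0(1+|y|),\qquad w(y)\le C_0/(1+|y|)\qquad\text{a.e. on }(l,u).
\]
\end{description}

Under this assumption $g_*$ has a limit at each finite endpoint, and the limit is $0$ by (\ref{logphi}). So $g_*$ is locally Lipschitz on $\R$, with the same bound on $g_*'$. Since $g_*f_h'=h-m_h+yf_h$, we also have, uniformly in $h\in\mathcal H_1$,
\begin{equation}
|f_h'(y)|\le C/(1+|y|)\ \text{ on }\R,\qquad\|g_*f_h'\|_L\le C.\label{underC}
\end{equation}
From now on, $C$ and $c$ denote positive constants depending only on $Z$.

\begin{proposition}\label{examples}
Assumption C holds in each of the following cases.
\begin{enumerate}
\item $g_*\in\mathcal C^1(l,u)$, and $g_*'(y)/y$ has a finite limit at both endpoints.
\item $\rho_*$ is log-concave.
\item $(l,u)=\R$, $g_*$ is twice differentiable, and $g_*''\le2$.
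\end{enumerate}
\end{proposition}
\begin{proof}
We first show that the bound on $w$ holds if, for some $\eta>0$,
\begin{equation}
g_*'(y)/y\le1-\eta\quad\text{for a.e. $y\in(l,u)$ near the endpoints such that }g_*(y)<\eta y^2.\label{crit}
\end{equation}
Let $\tilde g=\min\{g_*,\eta y^2\}$. Considering the two values of the minimum separately, we get, a.e. near $u$,
\[
-\Big(\frac{\tilde g\varphi}{y^3}\Big)'=\frac{\varphi}{y^2}\Big(\frac{\tilde g}{g_*}-\frac{\tilde g'}y+\frac{3\tilde g}{y^2}\Big)\ge\frac{\eta\varphi}{y^2}=-\eta\Big(\frac Vy\Big)'.
\]
Integration up to $u$ gives $\eta V\le g_*\varphi/y^2$, so $w\le2U/(\eta y^2)\le C/y$ near $u$. The left endpoint is symmetric, and $w$ is continuous in between. It remains to check (\ref{crit}) and the bound on $g_*'$.

In case 1 the bound on $g_*'$ is clear. If the limit of $g_*'/y$ is at most $0$, then (\ref{crit}) holds at that endpoint. This is so at a finite endpoint, because $g_*$ vanishes there. If the limit is positive, the endpoint is infinite and $g_*\ge\eta y^2$ near it for small $\eta$.

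In case 2, $\Phi$ and $1-\Phi$ are log-concave, so $-1/(1-\Phi)\le\rho_*'/\rho_*^2\le1/\Phi$. As $g_*'=-y-\varphi\rho_*'/\rho_*^2$, this gives
\[
-\E[y-Z\,|\,Z<y]\le g_*'(y)\le\E[Z-y\,|\,Z>y].
\]
The right side is nonincreasing and at most $\min\{u-y,C(1+|y|)\}$, so it is $o(y)$ at $u$. The left side is symmetric. Both requirements follow.

In case 3, $0<g_*(y+t)\le g_*(y)+g_*'(y)t+t^2$ for all $t$. Hence $|g_*'|\le2\sqrt{g_*}$, and $\sqrt{g_*}$ is Lipschitz. Both requirements follow, with $\eta=1/9$.
\end{proof}

Case 1 contains the Pearson laws with finite variance, for which $g_*$ is a polynomial of degree at most $2$. It also contains the Lognormal laws: L'H\^opital's rule gives $\varphi\sim-y\rho_*^2/\rho_*'$, and hence $g_*'/y\to0$, at both endpoints. Case 3 contains the targets allowed in \cite[Section 5]{EV}.

\subsection{The Stein inequality}

The next lemma is a duality statement of Kantorovich-Rubinstein type. Convex programs for Stein discrepancies of finitely supported laws appear, for a different purpose, in \cite{GM}.

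\begin{lemma}\label{dual}
Let $k_1,k_2\ge0$ and $H:\R\to\R$. Suppose that
\[
\int H\,d\pi\le k_1\|S_\pi+r'\|+2k_2\|r\|_1\qquad\text{for all }\pi\in\mathscr P,\ r\in\mathscr R.
\]
Then there is $f\in\mathscr F$ with $\|f'\|_\infty\le k_1$, $\|f'\|_L\le2k_2$ and $H\le\T f$ on $\R$.
\end{lemma}
\begin{proof}
For a compactly supported finite signed measure $\tau$, put
\[
\Theta(\tau)=\inf_{\pi,r}\Big\{k_1\|\tau+S_\pi+r'\|+2k_2\|r\|_1-\int H\,d\pi\Big\}.
\]
We have $0\le\Theta(0)<\infty$, $|\Theta(\tau)-\Theta(0)|\le k_1\|\tau\|$ and $\Theta(r')\le\Theta(0)+2k_2\|r\|_1$. The function $\Theta$ is finite and convex, so the Hahn-Banach theorem gives a linear functional $\Lambda\le\Theta-\Theta(0)$. It satisfies $|\Lambda(\tau)|\le k_1\|\tau\|$ and $|\Lambda(r')|\le2k_2\|r\|_1$.

Put $v(y)=\Lambda(\delta_y)$. Then $|v|\le k_1$, and taking $r$ to be the indicator of an interval shows that $\|v\|_L\le2k_2$. If $\tau_\eta$ is obtained by rounding $\tau$ to the grid $\eta\mathbb Z$, then $\tau-\tau_\eta=r'$ with $\|r\|_1\le\eta\|\tau\|$. Letting $\eta\to0$, we get $\Lambda(\tau)=\int v\,d\tau$.

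Let $f_0'=v$. For $\pi\in\mathscr P$,
\[
-\int\T f_0\,d\pi=\Lambda(-S_\pi)\le\Theta(-S_\pi)\le-\int H\,d\pi .
\]
So $R=H-\T f_0$ has nonpositive mean under every $\pi\in\mathscr P$. Laws with one or two atoms give $R(0)\le0$ and $R(y)/y\le R(t)/t$ for $t<0<y$. Hence there is a real number $e$ with $R(y)\le ey$ for all $y$. Take $f=f_0-e$.
\end{proof}

\section{The NP bound in Wiener space}\label{sec4}

The conditions of \cite{EV} serve to show that $w$ is bounded. This property is also necessary.

\begin{theorem}\label{wiener}
In Wiener space, let $k\in[0,\infty]$ be the best constant in $d_W(X,Z)\le k\,\alpha(X)$, $X\in\X$. Then
\[
\sup w\le k\le\max\{\sup w,\ 2/|l|,\ 2/u\}.
\]
\end{theorem}
\begin{proof}
Here (\ref{SX}) gives $\alpha(X)=\|S_X\|$, and the upper bound follows from (\ref{transfer}).

Suppose $k<\infty$. Consider a centered density which is supported on a compact subinterval of $(l,u)$ and bounded away from $0$ on it. Its law $\pi$ is that of a Lipschitz function of a Normal variable, so $d_W(\pi,Z)\le k\|S_\pi\|$. Both sides are continuous as functions of the density in $L^1((1+y^2+g_*)dy)$. The inequality therefore holds for every centered density on $(l,u)$ in that space.

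Fix $y\in(l,u)$. For small $t>0$, the measure
\[
\pi=\Big(1-\frac{tV(y)}{\varphi(y)}\Big)\rho_*\one_{(l,y)}+\Big(1-\frac{tU(y)}{\varphi(y)}\Big)\rho_*\one_{(y,u)}+t\delta_y
\]
is a centered law with $S_\pi=tg_*(y)\delta_y$. Integrating the absolute difference of the distribution functions gives $d_W(\pi,Z)=2tU(y)V(y)/\varphi(y)$. Spread the atom uniformly over $(y-\eta,y+\eta)$ and let $\eta\to0$. This yields $w(y)\le k$.
\end{proof}

\section{The NP bound in Wiener-Poisson space}\label{sec5}

\subsection{Arbitrary targets}

\begin{theorem}\label{exact}
(Exact NP bound) Let $\mathcal H$ be $\mathcal H_W$ or $\mathcal H_{FM}$. For all $a,b>0$,
\[
\omega_{\mathcal H}(a,b)=\sup_{h\in\mathcal H}\ \inf_{f\in\mathscr F}\Big\{\sup_\R(h-m_h-\T f)+a\|f'\|_\infty+\frac b2\|f'\|_L\Big\}.
\]
\end{theorem}
\begin{proof}
Fix $h$, and let $\omega_h$ be the supremum of $\E h(X)-m_h$ over $X\in\X$ with $\alpha(X)\le a$ and $\beta(X)\le b$. Since $\mathcal H=-\mathcal H$, it suffices to show that $\omega_h$ equals the infimum over $f$. By (\ref{basic}), it is at most this infimum.

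Conversely, take a real $t>\omega_h$. Let $\mathcal K$ be the set of $(t_1,a_1,b_1)\in\R^3$ such that, for some $\pi\in\mathscr P$ and $r\in\mathscr R$,
\[
t_1<\int h\,d\pi-m_h,\qquad a_1>\|S_\pi+r'\|,\qquad b_1>2\|r\|_1 .
\]
This set is open, convex and nonempty. By Proposition \ref{realize}, it does not contain $(t,a,b)$. So there is a nonzero vector $(k_0,k_1,k_2)$ with
\[
k_0t_1-k_1a_1-k_2b_1\le e:=k_0t-k_1a-k_2b\qquad\text{on }\mathcal K .
\]
The directions in which $\mathcal K$ is unbounded force $k_0,k_1,k_2\ge0$. Lemma \ref{dual} gives $f\in\mathscr F$ with $\|f'\|_\infty\le k_1$, $\|f'\|_L\le2k_2$ and $k_0(h-m_h)-e\le\T f$.

Taking expectations at $Z$ shows that $e\ge0$. As $a,b>0$, this forces $k_0>0$, and we normalize to $k_0=1$. The expression in braces is then at most $e+k_1a+k_2b=t$.
\end{proof}

\begin{theorem}\label{linear}
(Linear NP bound) Let $0\le k_1,k_2<\infty$. The inequality
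\[
d_W(X,Z)\le k_1\alpha(X)+k_2\beta(X)
\]
holds for all $X\in\X$ if and only if $(l,u)=\R$, $w$ is locally Lipschitz, $w\le k_1$, and $w_2\le k_2$ a.e. Such constants exist if and only if $\inf_\R g_*>0$ and $w$ is bounded and Lipschitz.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{envelope}, (\ref{transfer}) and (\ref{basic}).

Assume the inequality, and let $h\in\mathcal H_1$. By Proposition \ref{realize} and Lemma \ref{dual}, there is $f\in\mathscr F$ with $\|f'\|_\infty\le k_1$, $\|f'\|_L\le2k_2$ and $h-m_h\le\T f$. Both sides have mean $0$ at $Z$ and are continuous on $(l,u)$, so they agree there. Thus $(f\varphi)'=(h-m_h)\rho_*$. Also $f\varphi\to0$ at $l$, because $|y|\varphi(y)\le\E[Z^2;Z\le y]$ for $y<0$. Hence $f=f_h$ on $(l,u)$.

By Lemma \ref{envelope}, $w=\sup_hf_h'$ is Lipschitz and at most $k_1$, and then $w_2\le k_2$ a.e. From (\ref{defw}),
\[
\max\{1/g_*,\ |w'|/2\}\le w_2\le1/g_*+|w'|/2 .
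\]
So $1/g_*$ is bounded on $(l,u)$, which rules out finite endpoints. The same display proves the last assertion.
\end{proof}

Under Assumption B$'$ of \cite{EV}, it is shown in Section 3.2 there that $|f_h''|\le2/g_*$. The best $k_2$ is then $1/\inf g_*$. For the standard Normal law, the best constants are $k_1=\sqrt{2/\pi}$ and $k_2=1$, those supplied by the classical estimates \cite[Lemma 2.4]{CGS}.

\bigskip

Convergence in law needs none of these conditions.

\begin{proposition}\label{conv}
If $X_n\in\X$ and $\alpha(X_n)+\beta(X_n)\to0$, then $d_W(X_n,Z)\to0$.
\end{proposition}
\begin{proof}
Write $\varphi_n=\varphi_{X_n}$. By (\ref{basic}), $\E[(vg_*)(X_n)]-\int v\varphi_n\to0$ for every Lipschitz $v$ with compact support in $(l,u)$. Since $0\le\varphi_n(0)-\varphi_n(y)\le|y|$, it follows that $\varphi_n(0)=\E|X_n|/2$ is bounded.

Any subsequence thus has a further subsequence along which $\varphi_n(0)$ converges and the laws converge weakly to some $\pi$. Along it, $\varphi_n$ converges boundedly, off the atoms of $\pi$, to a function $\psi$ with $\psi'=-y\pi$ in the sense of distributions. On $(l,u)$ we have $g_*\pi=\psi\,dy$, so $\psi'=-y\psi/g_*$. Hence $\psi=t\varphi$ and $\pi=t\rho_*dy$ on $(l,u)$, for some $t\ge0$.

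Now $\varphi_n(y)$ equals $\E[|X_n|;X_n>y]$ for $y>0$ and $\E[|X_n|;X_n\le y]$ for $y<0$. Since $\varphi$ vanishes at both endpoints, the subsequence is uniformly integrable and $\pi$ has no mass outside $(l,u)$. So $t=1$, and the convergence holds in $d_W$.
\end{proof}

\subsection{The sharp bound for regular targets}

For $0<\eps\le1$, put
\[
\zeta_\eps(y)=\frac{(\eps-g_*(y))_+}{1+|y|},\qquad\Xi(\eps)=\E\zeta_\eps(Z),\qquad\text{so that}\qquad\Psi(b)=\inf_{0<\eps\le1}\{b/\eps+\Xi(\eps)\}.
\]
The function $\Xi$ is continuous and nondecreasing, and $\Xi(\eps)\le\eps\,\PP(g_*(Z)<\eps)=o(\eps)$. Hence $\Psi(b)=o(\sqrt b)$, and
\begin{equation}
b/\eps\le\Psi(b)\le2b/\eps\qquad\text{if }\ \eps\,\Xi(\eps)=b.\label{balance}
\end{equation}

\begin{theorem}\label{sharp}
(Sharp NP bound) Under Assumption C, there is a constant $k$ depending only on $Z$ such that
\[
d_W(X,Z)\le k\big(\alpha(X)+\Psi(\beta(X))\big)\qquad\text{for all }X\in\X .
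\]
Moreover, for $\mathcal H=\mathcal H_W$ or $\mathcal H_{FM}$ and all $0<a,b\le1$,
\[
k^{-1}\big(a+\Psi(b)\big)\le\omega_{\mathcal H}(a,b)\le k\big(a+\Psi(b)\big).
\]
\end{theorem}
\begin{proof}
\textbf{Upper bound.} We may assume that $\alpha=\alpha(X)$ and $\beta=\beta(X)$ are finite. Let $h\in\mathcal H_1$ and $0<\delta\le1$, and put
\[
v_1=\frac{g_*f_h'}{\max\{g_*,\delta\}},\qquad v_2=\frac{\zeta_\delta}\delta .
\]
By (\ref{underC}), $|v_1|\le C$ and $|v_1'|\le(|(g_*f_h')'|+|f_h'g_*'|)/\delta\le C/\delta$. Also $0\le v_2\le1$ and $\|v_2\|_L\le C/\delta$, because $\|\zeta_\delta\|_L\le C_0+1$. By (\ref{basic}),
\[
\Big|\int v_i\,dS_X\Big|\le C(\alpha+\beta/\delta),\qquad i=1,2.
\]
Next, $|f_h'-v_1|=|f_h'|(1-g_*/\delta)_+\le Cv_2$. Therefore
\[
\Big|\int(f_h'-v_1)\,dS_X\Big|\le C\Big(\E[(v_2g_*)(X)]+\int v_2\varphi_X\,dy\Big)=C\Big(2\E[(v_2g_*)(X)]-\int v_2\,dS_X\Big).
\]
Since $v_2g_*\le\zeta_\delta$, (\ref{transfer}) gives
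\begin{equation}
d_W(X,Z)\le C\big(\alpha+\beta/\delta+\E\zeta_\delta(X)\big).\label{key}
\end{equation}
Take $\delta=\eps/K$, with $\eps\le1\le K$. Then $\zeta_\delta\le\zeta_\eps/K$, so
\[
\E\zeta_\delta(X)\le K^{-1}\big(\Xi(\eps)+(C_0+1)\,d_W(X,Z)\big).
\]
For a large $K$ depending only on $Z$, the last term is absorbed by the left side of (\ref{key}). Thus $d_W(X,Z)\le C(\alpha+\beta/\eps+\Xi(\eps))$, and we optimize over $\eps$.

\medskip

\textbf{Lower bound.} It suffices to treat $\omega=\omega_{\mathcal H_{FM}}(a,b)$. Let $c_0=\min\{1/2,1/(4C_0)\}$. The \emph{cell} centered at $y_I\in(l,u)$ is the closed interval $I$ with radius
\[
c_0\min\{1,g_*(y_I)\}/(1+|y_I|).
\]
On $I$, both $1+|y|$ and $g_*$ stay within a factor $2$ of their values at $y_I$. In particular $I\subset(l,u)$. By (\ref{logphi}), $\log\varphi$ varies by at most a constant on $I$. Hence $\rho_*\le C\rho_I$ on $I$, where $\rho_I=\min_I\rho_*$.

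Split $I$ into four equal parts. Three linear conditions on four unknowns have a nonzero solution. So there is a function $p_I$, constant on each part and zero outside $I$, with $\max|p_I|=\rho_I$ and
\[
\int p_I\,dy=\int y\,p_I\,dy=\int(g_*-y^2)\,p_I\,dy=0 .
\]
Then $\int p_I\T f\,dy=0$ for affine $f$. For $f\in\mathscr F$, subtract the tangent line at $y_I$, and use that $|y||I|\le Cg_*(y_I)$ on $I$. This gives
\[
\Big|\int p_I\,\T f\,dy\Big|\le Cg_*(y_I)\,\rho_I|I|\,\operatorname{osc}_If' .
\]
On a part where $|p_I|=\rho_I$, let $h_I$ be the tent function with slopes $\pm1/2$ and the sign of $p_I$. Then $\int h_Ip_I=\rho_I|I|^2/128$.

Take finitely many disjoint cells and $0\le t\le1$. Then $h=\sum h_I$ belongs to $\mathcal H_{FM}$, and $\rho_*+t\sum p_I$ is a probability density. Integrating against it gives, for every $f\in\mathscr F$,
\begin{equation}
\sup_\R(h-m_h-\T f)\ge t\sum_I\Big(\frac{\rho_I|I|^2}{128}-Cg_*(y_I)\,\rho_I|I|\operatorname{osc}_If'\Big).\label{cells}
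\end{equation}

First use only the cell centered at $0$, with $t=c\max\{a,b\}$. Since $\operatorname{osc}_If'\le\min\{2\|f'\|_\infty,\|f'\|_L\}$, for small $c$ the subtracted term is at most $a\|f'\|_\infty+\frac b2\|f'\|_L$. Theorem \ref{exact} yields
\begin{equation}
\omega\ge c(a+b).\label{low1}
\end{equation}

Next let $\eps\le\eps_0:=\min\{1,g_*(0)/2\}$ be such that $\Xi(\eps)>0$, and let $O=\{y\in(l,u):g_*(y)<\eps\}$. The set $\{g_*\le\eps_0\}$ stays away from $0$. So $F=\zeta_\eps/y$ is Lipschitz, with $|F'|\le C\one_O/(1+|y|)$ a.e. on $(l,u)$. Thus
\[
\Xi(\eps)=\E[ZF(Z)]=\E[g_*(Z)F'(Z)]\le C\int_O\frac{g_*\rho_*}{1+|y|}\,dy .
\]
The integral of $g_*\rho_*/(1+|y|)$ over a cell centered in $O$ is at most $C\rho_I|I|^2$. Choose a compact subset of $O$ carrying half the integral over $O$, and cover it by finitely many such cells. A minimal subcover by intervals splits into two families of disjoint intervals. One of them satisfies $Q:=\sum\rho_I|I|^2\ge c\,\Xi(\eps)$.

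For this family, the right side of (\ref{cells}) is at least $tQ/128-Ct\eps Q\|f'\|_L$. Take $t=\min\{1,b/(2C\eps Q)\}$. Theorem \ref{exact} yields
\begin{equation}
\omega\ge c\min\{\Xi(\eps),b/\eps\}.\label{low2}
\end{equation}
If $\eps_0\Xi(\eps_0)\le b$, then $\Psi(b)\le2b/\eps_0$ and (\ref{low1}) suffices. Otherwise $\eps\,\Xi(\eps)=b$ for some $\eps<\eps_0$. Then (\ref{balance}) and (\ref{low2}) give $\omega\ge c\Psi(b)$, which we combine with (\ref{low1}).
\end{proof}

Table \ref{tab} lists some examples. The middle column is read off from the behavior of $g_*$ and $\rho_*$ at the endpoints, and the last column then follows from the definition of $\Psi$ and (\ref{balance}).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}\hline
$Z$ (centered, finite variance) & $\Xi(\eps)$ as $\eps\to0$ & order of $\Psi(b)$ as $b\to0$\\\hline\hline
Normal, Student, Pearson IV, Laplace & $\Xi=0$ & $b$\\\hline
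Gamma with shape $\kappa$ & $\Xi\asymp\eps^{\kappa+1}$ & $b^{(\kappa+1)/(\kappa+2)}$\\\hline
Beta with smaller parameter $\kappa$ & $\Xi\asymp\eps^{\kappa+1}$ & $b^{(\kappa+1)/(\kappa+2)}$\\\hline
Exponential, Uniform, Pareto & $\Xi\asymp\eps^2$ & $b^{2/3}$\\\hline
Inverse Gamma & $-\log\Xi\asymp\eps^{-1/2}$ & $b\log^2(1/b)$\\\hline
$\rho_*\propto e^{-|y|^p}$, $p>2$ & $-\log\Xi\asymp\eps^{-p/(p-2)}$ & $b\,(\log(1/b))^{1-2/p}$\\\hline
Lognormal with log-variance $\tau^2$ & $-\log\Xi\sim\log^2\eps/(2\tau^2)$ & $b\,e^{(\tau+o(1))\sqrt{2\log(1/b)}}$\\\hline
\end{tabular}
\caption{The optimal dependence on the jump term}\label{tab}
\end{table}

\begin{remark}\label{scope}
The upper bound of Theorem \ref{sharp} is false under Assumption A alone. If $\inf_\R g_*>0$, then $\Psi(b)\le Cb$. By Theorem \ref{linear}, the resulting linear bound fails whenever $g_*$ is not locally Lipschitz.
\end{remark}

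The loss in $\Psi$ comes from jumps made where $g_*$ is small. If they are weighted accordingly, the bound becomes linear. With the convention $0/0=0$, put
\[
\beta_*(X)=\E\int\min\Big\{1,\frac{|xD_zX|}{1\wedge g_*(X)}\Big\}\,|D_zX|\,|D_zL^{-1}X|\,d\mu(z).
\]
If $\inf_\R g_*>0$, then $\beta_*\le C\beta$.

\begin{theorem}\label{weighted}
(Weighted NP bound) Under Assumption C, $d_W(X,Z)\le k(\alpha(X)+\beta_*(X))$ for all $X\in\X$, where $k$ depends only on $Z$.
\end{theorem}
\begin{proof}
Let $v=f_h'$ with $h\in\mathcal H_1$. We have
\[
g_*(y)\big(v(t)-v(y)\big)=(g_*v)(t)-(g_*v)(y)-v(t)\big(g_*(t)-g_*(y)\big).
\]
By (\ref{underC}), this is at most $C|t-y|$ in absolute value when $|t-y|\le1$. Since $v$ is bounded,
\[
|v(t)-v(y)|\le C\min\{1,|t-y|/(1\wedge g_*(y))\}\qquad\text{for all }t,y.
\]
Insert this in (\ref{SX}) and use (\ref{transfer}).
\end{proof}

\begin{remark}
Let $N$ be Poisson with mean $\lambda\to\infty$, $T=(N-\lambda)/\sqrt\lambda$, and $X=T^2-N/\lambda$, an element of the second chaos. Let $Z$ be centered $\chi^2_1$. A jump changes $X$ by $2T/\sqrt\lambda$, and
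\[
\langle DX,-DL^{-1}X\rangle_\HH=2T^2,\qquad g_*(X)=2(T^2-T/\sqrt\lambda)_+ .
\]
Splitting at $|T|=2/\sqrt\lambda$ gives $\alpha+\beta_*=O(\lambda^{-1/2})$. This is the true order of $d_W(X,Z)$, since $X$ takes only $O(\sqrt\lambda)$ values in $[0,1]$. Smoothing the bound of \cite{DP1} gives $\lambda^{-1/4}$.
\end{remark}

\subsection{Gamma targets and the unconditioned discrepancy}

Let $Z+\kappa$ be Gamma with shape $\kappa$ and scale $1$, so that $g_*(y)=(y+\kappa)_+$. Up to scaling, the first term in the bound of \cite{DP1} is
\[
\bar\alpha(X)=\E\big|X+\kappa-\langle DX,-DL^{-1}X\rangle_\HH\big| .
\]
Proposition \ref{realize} does not control $\bar\alpha$, so the lower bound needs a different construction.

\begin{theorem}\label{gamma}
There is a constant $k=k(\kappa)$ such that, for all $X\in\X$,
\[
d_W(X,Z)\le k\big(\bar\alpha(X)+\beta(X)^{(\kappa+1)/(\kappa+2)}\big).
\]
For every small $b>0$, there is $X\in\X$ with $\bar\alpha(X)+\beta(X)\le kb$ and $d_{FM}(X,Z)\ge k^{-1}b^{(\kappa+1)/(\kappa+2)}$.
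\end{theorem}
\begin{proof}
\textbf{Upper bound.} Let $0<\delta\le1$ and $v=(1-g_*/\delta)_+$. By (\ref{SX}),
\[
\E[v(X)g_X]\ge\int v\varphi_X\,dy-\beta/\delta\ge-\beta/\delta .
\]
Hence $\E(X+\kappa)_-\le\E[(vg_*)(X)]+\bar\alpha+\beta/\delta$. Since $vg_*\le C\zeta_\delta$,
\[
\alpha\le\bar\alpha+\E(X+\kappa)_-\le2\bar\alpha+\beta/\delta+C\,\E\zeta_\delta(X).
\]
So (\ref{key}) holds with $\bar\alpha$ in place of $\alpha$, and as before $d_W(X,Z)\le C(\bar\alpha+\Psi(\beta))$. This proves the claim for $\beta\le1$. For $\beta>1$, use $d_W(X,Z)\le\E|X|+\E|Z|$ and $\E X^2\le\kappa+\bar\alpha$.

\medskip

\textbf{A family of functionals.} Fix $\theta>0$ and $\chi,v\in\mathcal C_c^\infty(\R)$, and put $\psi(t)=t\chi'(t)-\chi''(t)$. Let $N_1,N_2$ count the jumps in two disjoint sets, with means $\lambda_1=\theta/(2\eta)$ and $\lambda_2=\eta^{-2}-\lambda_1$. Define
\[
G=\eta(N_1+N_2-\eta^{-2}),\qquad\xi=(-1)^{N_1},\qquad F=\chi(G)+\frac{\xi v(G)}{4\lambda_1},\qquad X=-LF.
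\]
As $\eta\to0$, characteristic functions show that $(G,\xi)$ converges in law to a standard Normal variable and an independent symmetric sign. Below, errors are meant in every $L^p$, $p<\infty$, and functions are evaluated at $G$.

On functions of the counts, $L$ is the birth and death generator in which $N_i$ increases at rate $\lambda_i$ and decreases at rate $N_i$. Taylor's formula gives $-L[\chi(G)]=\psi+o(1)$. Moreover,
\[
L[\xi v(G)]=\xi L[v(G)]-2\xi\big(\lambda_1v(G+\eta)+N_1v(G-\eta)\big).
\]
Since $N_1/\lambda_1\to1$, we get $X=\psi+\xi v+o(1)$, uniformly over $\chi,v$ bounded in $\mathcal C^3$.

Let $\nabla_i$ be the forward difference in $N_i$. The same estimate, after adding $1$ to $N_1$, gives $\nabla_1X$. Applied to $\eta^{-1}\nabla_2F$, which has the same form as $F$, it gives $\nabla_2X=(1-L)\nabla_2F$. The results are
\begin{align*}
\nabla_1X&=-2\xi v+o(1),&\eta^{-1}\nabla_1F&=\chi'-\xi v/\theta+o(1),\\
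\eta^{-1}\nabla_2X&=\psi'+\xi v'+o(1),&\eta^{-1}\nabla_2F&=\chi'+o(1).
\end{align*}
Now $\langle DX,-DL^{-1}X\rangle_\HH=\sum\lambda_i\nabla_iX\nabla_iF$ and $\beta(X)=\sum\lambda_i\E[(\nabla_iX)^2|\nabla_iF|]$. From here on let $(G,\xi)$ denote the limit pair. Then $X$ converges in law to $\psi+\xi v$, and
\begin{equation}
\bar\alpha(X)\to\E\big|\psi+\xi v+\kappa-\chi'\big(\psi'+\xi(v'-\theta v)\big)-v^2\big|,\qquad\beta(X)\to2\E\big[v^2|\theta\chi'-\xi v|\big].\label{limits}
\end{equation}

These limits can also be approached when $\chi\in\mathcal C^2$, the functions $\chi''$ and $v$ are locally absolutely continuous, and $\chi'''$ and $v'$ grow at most polynomially at infinity. Indeed, they are stable under cutting off and then mollifying $\chi$ and $v$, because $\chi'''$ and $v'$ enter linearly.

\medskip

\textbf{Choice of $\chi$ and $v$.} Let $\phi$ be the standard Normal density, and put
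\[
\psi(t)=\Phi^{-1}\big(\PP(|G|\le|t|)\big),\qquad Y=\psi+\kappa,\qquad\chi'(t)=\frac1{\phi(t)}\int_t^\infty\psi\phi,\qquad v(t)=Y(t)e^{\theta t}\one_{\{t<0\}} .
\]
Then $\psi(G)$ has the law of $Z$, and $t\chi'-\chi''=\psi$. For $t>0$ we have $\chi'=\varphi(\psi)/(2\phi)$ and $\psi'=2\phi/\rho_*(\psi)$. Both functions are odd, so $\chi'\psi'=Y$ for $t\neq0$, and hence $\chi'(v'-\theta v)=v$.

Also $Y(t)\sim c|t|^{1/\kappa}$ at $0$, while $Y(t)\sim t^2/2$ and $\chi'(t)\sim t/2$ at infinity. So the regularity and growth conditions hold, and $|\chi'(t)|\le C|t|$.

For $\theta\geq1$, the sum of the limits in (\ref{limits}) is therefore at most
\[
\E v^2+2\theta\,\E[v^2|\chi'|]+2\E v^3\le C\theta^{-1-2/\kappa}.
\]
Let $\delta=Y(1/\theta)$ and $h(y)=\frac12\min\{\delta,(\delta-y-\kappa)_+\}$. For large $\theta$, $h\in\mathcal H_{FM}$. Since $Y\pm v\ge0$, averaging over $\xi$ gives
\[
\E h(\psi+\xi v)-\E h(\psi)=\tfrac14\E\big(v-|Y-\delta|\big)_+\ge c\,\delta/\theta\ge c\,\theta^{-1-1/\kappa}.
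\]
Here we kept only the values of $\theta G$ in a small fixed neighborhood of $-1$. Taking $b=\theta^{-1-2/\kappa}$ completes the proof.
\end{proof}

\end{document}
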